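\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbf M}
\newcommand{\Gi}{\mathbf G}
\newcommand{\pat}[1]{\langle #1\rangle}

\title{A Short Proof of the Generalised Hammersley-Clifford Theorem on Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chandgotia proved that, on a bipartite graph, strong config-folding of a configuration space does not change the quotient of its Markov cocycles by its nearest neighbour Gibbs cocycles. We give a short proof of this theorem, including the version invariant under a group of automorphisms. It rests on one observation: the cost of undoing the fold at a site is a sum of separate contributions from the neighbours of that site. The proof applies to every triangle-free graph, and an example shows that the theorem can fail in the presence of triangles.
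\end{abstract}

\maketitle

\section{Introduction}

In a Markov random field (MRF) on a graph $\G$, the conditional law of the symbols on a finite set, given all the other symbols, depends only on those adjacent to the set. The field is Gibbs with a nearest neighbour interaction if these laws are proportional to products of weights attached to the cliques of $\G$. By the Hammersley-Clifford theorem \cite{HC} the first property implies the second whenever the support has a safe symbol, that is, a symbol which may overwrite any other.

Chandgotia \cite{Ch} showed that on bipartite graphs one can instead eliminate the symbols one at a time, each with its own substitute. His operation, strong config-folding, is modelled on the folding of graphs \cite{NW,BW}. It takes a space $X$ in which a symbol $a$ can always be replaced by a symbol $b$ to the subspace $X_a$ in which $a$ does not occur. His theorem is stated in terms of cocycles, which record logarithms of ratios of conditional probabilities \cite{PS,CM}. It says that all Markov cocycles on $X$ are Gibbs if and only if the same is true on $X_a$. More generally the two spaces have isomorphic quotients of Markov by Gibbs cocycles, also when invariance under a group of automorphisms is imposed.

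We give a short, self-contained proof of all these statements (Theorem \ref{thm:main}). Given a Markov cocycle, consider its value on the move which turns $b$ into $a$ at one site. This is a function of the neighbouring symbols. Its domain is a product set, and the cocycle identity forces it to be a sum of functions of one neighbour each (Lemma \ref{lemma:additive}). The summands are the required weights: once their Gibbs cocycle is subtracted, what is left does not distinguish $a$ from $b$, and so comes from $X_a$.

The only earlier proof known to us is the original one \cite[Lemmas 4.3--4.5 and 4.7]{Ch}. It distinguishes two types of vertices, solves for an extension of a given interaction on $X_a$ using four families of test pairs, and verifies the solution along chains of configurations, treating the two partite classes in turn. For the invariant version the test configurations are constructed a second time. The argument below needs none of these case distinctions and never refers to a bipartition. It does keep several ideas of \cite{Ch}: pulling cocycles back along the fold, varying the neighbours of a site one by one inside a sphere of $b$'s, and deducing invariance from uniqueness. Two further ingredients are classical. Weights which vanish on a distinguished symbol are used in the usual proofs of the Hammersley-Clifford theorem \cite{Be,Gri}, and comparing the two orders in which two sites can be changed is the consistency condition for one-point conditional distributions, see \cite{DN}.

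There are other approaches to MRFs with constrained support. Moussouris \cite{Mo} found MRFs on a finite graph which are not Gibbs. For finite graphs Geiger, Meek and Sturmfels \cite{GMS} describe factorisation algebraically, and Kahle and Sullivant \cite{KS} treat supports which are natural distributive lattices. Barbieri, G\'omez, Marcus, Meyerovitch and Taati \cite{BGMMT} represent Markov cocycles by finite range interactions, which need not be nearest neighbour. None of these results is used here.

Section \ref{section:background} fixes the notation and Section \ref{section:folding} recalls strong config-folding. The main results are stated and proved in Section \ref{section:main}. Section \ref{section:further} addresses the question, raised in \cite{Ch}, of what happens beyond bipartite graphs. Results of \cite{Ch} and \cite{CM} are numbered as in their arXiv versions.

\section{Background and Notation}\label{section:background}

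\subsection{Configuration Spaces}
Throughout, $\G$ is a countable, locally finite, simple graph with vertex set $\V$ and adjacency relation $\sim$, and $\A$ is a finite alphabet. For $F\subset\V$ we write $\partial F$ for the set of vertices not in $F$ with a neighbour in $F$, and $\partial v$ for $\partial\{v\}$. Elements of $\A^\V$ are \emph{configurations} and elements of $\A^F$ are \emph{patterns}. The pattern with $c$ at $v$ is written $\pat{c}_v$, and the pattern with $c$ at $v$ and $d$ at $w$ is written $\pat{c,d}_{v,w}$. A pattern is \emph{allowed} in $X\subset\A^\V$ if it is the restriction of an element of $X$.

An \emph{n.n.constraint space} is a set $X\subset\A^\V$ obtained by forbidding some patterns on cliques of $\G$; the forbidden patterns may vary from clique to clique. Thus a configuration belongs to $X$ exactly when its restriction to every clique is allowed. If $\G$ is triangle-free, in particular if it is bipartite, the cliques are the vertices and the edges.

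An automorphism $g$ of $\G$ acts on configurations and patterns by $(gx)_{gv}=x_v$. We denote by $Gr$ a subgroup of $Aut(\G)$, possibly trivial.

\subsection{Markov and Gibbs Cocycles}
Let $X$ be an n.n.constraint space and let $\Delta_X$ be the set of pairs in $X\times X$ which differ at finitely many vertices. A \emph{cocycle} is a map $M:\Delta_X\to\R$ with $M(x,z)=M(x,y)+M(y,z)$ for all $(x,y),(y,z)\in\Delta_X$. Expanding $M(x,y')$ once through $y$ and once through $x'$ gives
\begin{equation}\label{eq:square}
M(x',y')-M(x,y)=M(y,y')-M(x,x').
\end{equation}
A cocycle is \emph{Markov} if for every finite $F\subset\V$ its value on a pair $(x,y)$ agreeing outside $F$ is determined by the restrictions of $x$ and $y$ to $F\cup\partial F$. It is equivalent to ask this only when $F$ is exactly the set where $x$ and $y$ differ.

A \emph{nearest neighbour interaction} is a real function $V$ on the allowed patterns on cliques. Its \emph{Gibbs cocycle} is the Markov cocycle
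$$M_V(x,y):=\sum_{C\text{ clique}}\bigl(V(y|_C)-V(x|_C)\bigr).$$
When $X$ is $Gr$-invariant, $\M^{Gr}_X$ denotes the vector space of Markov cocycles satisfying $M(gx,gy)=M(x,y)$ for all $g\in Gr$, and $\Gi^{Gr}_X$ denotes the subspace of cocycles $M_V$ for which the interaction $V$ is itself $Gr$-invariant.

\section{Hammersley-Clifford Spaces and Strong Config-Folding}\label{section:folding}

A $Gr$-invariant n.n.constraint space $X$ is \emph{$Gr$-Hammersley-Clifford} if $\M^{Gr}_X=\Gi^{Gr}_X$. When $Gr$ is trivial we simply say \emph{Hammersley-Clifford}.

Let $a\neq b$ be symbols. Following \cite{Ch}, $a$ can be \emph{strongly config-folded} into $b$ in $X$ if, whenever $v\sim w$ and $\pat{a,c}_{v,w}$ is allowed, the following patterns are allowed too:
\begin{enumerate}
\item[(F1)] $\pat{b,c}_{v,w}$;
\item[(F2)] $\pat{c,b}_{w,u}$ for every $u\sim w$;
\item[(F3)] the constant pattern $b$ on the set of vertices at distance exactly two from $v$.
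\end{enumerate}
Then $X_a:=X\cap(\A\setminus\{a\})^\V$ is a \emph{strong config-fold} of $X$, and $X$ is a \emph{strong config-unfold} of $X_a$. The space $X_a$ is an n.n.constraint space, and it is $Gr$-invariant if $X$ is. We fix a linear order on $\A$ in which $b$ is the least symbol.

\medskip
\noindent\textbf{Remark:} The definition says nothing about isolated vertices. We assume, as is done tacitly in \cite{Ch}, that $b$ is allowed at every isolated vertex at which $a$ is. This costs nothing if $X_a\neq\emptyset$: at an isolated vertex where $b$ is not allowed, read $b$ as the least symbol other than $a$ allowed there, and the proofs are unchanged. Some assumption is needed, since an isolated vertex forced to carry $a$ makes $X_a$ empty whatever the other constraints are.
\medskip

For $F\subset\V$ let $\phi_F x$ be the configuration obtained from $x$ by changing every $a$ in $F$ to $b$. Write $\phi_v:=\phi_{\{v\}}$ and $\phi:=\phi_\V$. By (F1) each $\phi_v$ maps $X$ into $X$. Hence so does $\phi_F$ for finite $F$, and then for all $F$, because membership of $X$ is tested on cliques. In particular $\phi$ maps $X$ to $X_a$ and is the identity on $X_a$.

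The next statement is the easy half of the theorem. It is \cite[Proposition 3.5]{Ch}, and we include the argument for completeness.

\begin{prop}\label{prop:pullback}
Let $X$ be a $Gr$-invariant n.n.constraint space with strong config-fold $X_a$. The formulas
$$RM:=M|_{\Delta_{X_a}},\qquad (\phi^*N)(x,y):=N(\phi x,\phi y)$$
define linear maps $R:\M^{Gr}_X\to\M^{Gr}_{X_a}$ and $\phi^*:\M^{Gr}_{X_a}\to\M^{Gr}_X$. They satisfy $R\phi^*=\mathrm{id}$, $R(\Gi^{Gr}_X)\subset\Gi^{Gr}_{X_a}$ and $\phi^*(\Gi^{Gr}_{X_a})\subset\Gi^{Gr}_X$.
\end{prop}

\begin{proof}
Restriction clearly preserves the cocycle identity, the Markov property and invariance. So does $\phi^*$, because $\phi$ acts site by site and commutes with $Gr$. The cocycle $RM_V$ is the Gibbs cocycle of the restriction of $V$, and $\phi^*M_V=M_{V\circ\phi}$. Finally $R\phi^*=\mathrm{id}$ since $\phi$ is the identity on $X_a$.
\end{proof}

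\section{The Main Results}\label{section:main}

\begin{thm}\label{thm:main}
Let $\G$ be a triangle-free graph, $Gr\subset Aut(\G)$ a subgroup, and $X$ a $Gr$-invariant n.n.constraint space on $\G$ in which $a$ can be strongly config-folded into $b$. Then:
\begin{enumerate}
\item A cocycle $M\in\M^{Gr}_X$ lies in $\Gi^{Gr}_X$ if and only if $M|_{\Delta_{X_a}}$ lies in $\Gi^{Gr}_{X_a}$.
\item Restriction induces an isomorphism $\M^{Gr}_X/\Gi^{Gr}_X\to\M^{Gr}_{X_a}/\Gi^{Gr}_{X_a}$.
\item $X$ is $Gr$-Hammersley-Clifford if and only if $X_a$ is.
\end{enumerate}
\end{thm}

For bipartite $\G$, parts (1) and (2) are Theorem 4.6 and Corollary 4.8 of \cite{Ch}. Part (3) is Theorem 4.2 there and, for trivial $Gr$, Theorem 4.1. All three follow from a single formula.

\begin{thm}\label{thm:decomposition}
Under the hypotheses of Theorem \ref{thm:main}, for every $M\in\M^{Gr}_X$ there is a $Gr$-invariant nearest neighbour interaction $U$ on $X$ such that
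$$M(x,y)=M(\phi x,\phi y)+M_U(x,y)\qquad\text{for all }(x,y)\in\Delta_X.$$
\end{thm}

The basic examples are the spaces $Hom(\G,\Hh)$ of homomorphisms into a finite graph $\Hh$, loops permitted. Suppose that $a$ \emph{folds} into $b$ in $\Hh$, meaning that every neighbour $c$ of $a$ is a neighbour of $b$. Call $\Hh$ \emph{dismantlable} if successive removals of such vertices $a$ reduce it to one vertex.
\begin{enumerate}
\item If $\G$ is bipartite, the configurations with $b$ on one partite class and $c$ on the other verify (F1)--(F3). Hence $Hom(\G,\Hh)$ is $Gr$-Hammersley-Clifford for every dismantlable $\Hh$, as shown in \cite{Ch}.
\item If $b$ has a loop, the constant configuration $b$ and its modifications by a single $c$ verify (F1)--(F3) on any $\G$. Hence $Hom(\G,\Hh)$ is $Gr$-Hammersley-Clifford whenever $\G$ is triangle-free and $\Hh$ is dismantlable with a loop at every vertex.
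\end{enumerate}

\subsection{A Concrete Example}
This subsection only illustrates the proof. Let $\Hh$ be the path $a-b-c-d$ with a loop at every vertex, and let $M$ be a translation-invariant Markov cocycle on $Hom(\Z^2,\Hh)$, a space without a safe symbol. The value of $M$ on the move $b\to a$ at a site is a function of the four neighbouring symbols, each of which is $a$ or $b$. Lemma \ref{lemma:additive} will show that it is a constant $h$ plus one term for each neighbour carrying $a$. Equation \eqref{eq:symmetry} will show that the left and right terms have a common value $J_1$, and the upper and lower terms a common value $J_2$. The interaction $U$ gives weight $h$ to each $a$, weight $J_1$ or $J_2$ to each horizontal or vertical pair of adjacent $a$'s, and weight zero to everything else.

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:decomposition}}
Assume the hypotheses of Theorem \ref{thm:main} and fix $M\in\M^{Gr}_X$. For $v\sim w$ put
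$$S_{vw}:=\{c\in\A\:|\:\pat{a,c}_{v,w}\text{ is allowed in }X\}.$$

\begin{lemma}[Additivity]\label{lemma:additive}
Let $v$ be a vertex at which $a$ is allowed. There is a unique choice of a number $h_v$ and of functions $J_{vw}:S_{vw}\to\R$ for $w\sim v$, with $J_{vw}(\min S_{vw})=0$, such that
\begin{equation}\label{eq:additive}
M(\phi_v x,x)=h_v+\sum_{w\sim v}J_{vw}(x_w)\qquad\text{for all }x\in X\text{ with }x_v=a.
\end{equation}
\end{lemma}

\begin{proof}
By (F3) some $z\in X$ equals $b$ at all vertices at distance two from $v$. For $s\in\{a,b\}$ and $\eta$ in the non-empty set $P:=\prod_{w\sim v}S_{vw}$, let $z^{s,\eta}$ be the configuration equal to $s$ at $v$, to $\eta$ on $\partial v$, and to $z$ elsewhere. As $\G$ has no triangles,
\begin{equation}\label{eq:sphere}
z^{s,\eta}_u=b\qquad\text{whenever }v\sim w\sim u\text{ and }u\neq v.
\end{equation}
So an edge meeting $\{v\}\cup\partial v$ carries either $\pat{s,\eta_w}_{v,w}$, which is allowed by the definition of $S_{vw}$ and (F1), or $\pat{\eta_w,b}_{w,u}$, which is allowed by (F2). Hence $z^{s,\eta}\in X$. Define
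$$f(\eta):=M(z^{b,\eta},z^{a,\eta})\qquad\text{for }\eta\in P.$$
By the Markov property for $\{v\}$, the left side of \eqref{eq:additive} equals $f(x|_{\partial v})$.

Let $\eta,\eta'\in P$ differ only at $w$. By \eqref{eq:square},
$$f(\eta')-f(\eta)=M(z^{a,\eta},z^{a,\eta'})-M(z^{b,\eta},z^{b,\eta'}).$$
By \eqref{eq:sphere} and the Markov property for $\{w\}$, the right side depends only on $w$, $\eta_w$ and $\eta'_w$. We may therefore define $J_{vw}(c)$ as the change in $f$ when coordinate $w$ goes from $\min S_{vw}$ to $c$. Let $h_v$ be the value of $f$ when every coordinate is minimal. Changing the coordinates one at a time gives \eqref{eq:additive}. Conversely, \eqref{eq:additive} applied to the configurations $z^{a,\eta}$ forces these values of $h_v$ and $J_{vw}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decomposition}]
Since $b$ is the least symbol, $J_{vw}(b)=0$ whenever $b\in S_{vw}$. On allowed patterns containing $a$ set
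$$U(\pat{a}_v):=h_v,\qquad U(\pat{a,c}_{v,w}):=J_{vw}(c),$$
and set $U:=0$ on patterns without $a$.

Only the patterns $\pat{a,a}_{v,w}$ have been assigned a value twice. If $v\sim w$ and $x\in X$ has $x_v=x_w=a$, then \eqref{eq:square} gives
$$M(\phi_vx,x)-M(\phi_v\phi_wx,\phi_wx)=M(\phi_wx,x)-M(\phi_w\phi_vx,\phi_vx).$$
By \eqref{eq:additive} this reads $J_{vw}(a)-J_{vw}(b)=J_{wv}(a)-J_{wv}(b)$, that is,
\begin{equation}\label{eq:symmetry}
J_{vw}(a)=J_{wv}(a).
\end{equation}
So $U$ is well defined. For $g\in Gr$ we have $S_{gv,gw}=S_{vw}$ and $M(\phi_{gv}gx,gx)=M(\phi_vx,x)$. The uniqueness in Lemma \ref{lemma:additive} then gives $h_{gv}=h_v$ and $J_{gv,gw}=J_{vw}$, so $U$ is $Gr$-invariant.

Put $N:=M-M_U$, a Markov cocycle. As $U$ vanishes on every pattern containing $b$, the right side of \eqref{eq:additive} is exactly $M_U(\phi_vx,x)$. Thus $N(\phi_vx,x)=0$ for all $x\in X$ and $v\in\V$, the case $x_v\neq a$ being trivial. By the cocycle identity, $N(\phi_Bx,x)=0$ for every finite $B\subset\V$.

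Now let $x,y\in X$ agree outside a finite set $F$, and take $B:=F\cup\partial F$. Then
$$N(x,y)=N(\phi_Bx,\phi_By)=N(\phi x,\phi y)=M(\phi x,\phi y).$$
The first equality follows from the previous paragraph, the second is the Markov property for $F$, and the third holds because $U$ vanishes on patterns without $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:decomposition}, $M-\phi^*RM\in\Gi^{Gr}_X$ for all $M\in\M^{Gr}_X$. Together with Proposition \ref{prop:pullback} this shows that $M\in\Gi^{Gr}_X$ if and only if $RM\in\Gi^{Gr}_{X_a}$, which is (1). Therefore $R$ induces an injection between the quotients, and it is onto because $R\phi^*=\mathrm{id}$. This is (2), and (3) follows.
\end{proof}

\section{Further Directions}\label{section:further}

The first question in \cite[Section 5]{Ch} asks whether the theorem extends past bipartite graphs. With the definition of strong config-folding left as it is, Theorem \ref{thm:main} extends it to triangle-free graphs. We now show that it does not extend to all graphs. Here, and only here, we use the Hammersley-Clifford theorem, in the following form \cite[Theorem 3.2]{CM}: an n.n.constraint space is Hammersley-Clifford if it has a safe symbol, that is, a symbol which can be written on any set of vertices of any configuration without leaving the space.

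\begin{prop}
There are finite graphs $\G$ and $\Hh$ such that $X=Hom(\G,\Hh)$ is not Hammersley-Clifford but has a strong config-fold which is.
\end{prop}

\begin{proof}
Let $\G$ be the wheel whose rim is the cycle $\Z_5$. Let $\Hh$ consist of the cycle $\Z_5$ with a loop at each vertex, two further vertices $a$ and $b$ each joined to all of $\Z_5$, and a loop at $b$. As in the second example of Section \ref{section:main}, $a$ can be strongly config-folded into $b$. The symbol $b$ is safe in $X_a$, so $X_a$ is Hammersley-Clifford.

Let $x^*\in X$ have $a$ at the hub and $x^*_i=i$ on the rim. Let $f$ be the indicator function of $x^*$ and $M(x,y):=f(y)-f(x)$. Each rim symbol of $x^*$ is forced by its neighbours, because $i$ is the only common neighbour of $a$, $i-1$ and $i+1$ in $\Hh$. So if an element of $X$ differs from $x^*$ exactly on $F\neq\emptyset$, then $F$ is not a single rim vertex. It follows that $F\cup\partial F$ omits at most one vertex, which lies on the rim, and that no other element of $X$ agrees with $x^*$ on $F\cup\partial F$. Hence $M$ is Markov.

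If $M$ were Gibbs, then on configurations with $a$ at the hub we could write $f(x)=\sum_{i\in\Z_5}e_i(x_i,x_{i+1})$. Such a configuration is given by $x_0$ and by increments $s_i=x_{i+1}-x_i\in\{-1,0,1\}$ whose sum is divisible by $5$. Summing over the five values of $x_0$, the indicator function of $s=(1,1,1,1,1)$ would have the form $\sum_iE_i(s_i)$. But the rows of
$$\begin{pmatrix}1&1&1&1&1\\-1&-1&-1&-1&-1\\0&0&0&0&0\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1&-1&0&1&-1\\-1&0&1&-1&1\\0&1&-1&0&0\end{pmatrix}$$
are possible sequences of increments, and every column contains each of $-1,0,1$ once. Summing over the rows of each matrix gives $1=0$, a contradiction.
\end{proof}

The graph $\Hh$ in this example is dismantlable. It would be interesting to know for which graphs $\G$ the space $Hom(\G,\Hh)$ is Hammersley-Clifford for every dismantlable $\Hh$.

\begin{thebibliography}{99}

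\bibitem{BGMMT} S.~Barbieri, R.~G\'omez, B.~Marcus, T.~Meyerovitch and S.~Taati, \emph{Gibbsian representations of continuous specifications: the theorems of Kozlov and Sullivan revisited}, arXiv:2001.03880.

\bibitem{Be} J.~Besag, \emph{Spatial interaction and the statistical analysis of lattice systems}, J. Roy. Statist. Soc. Ser. B 36 (1974), 192--236.

\bibitem{BW} G.~R. Brightwell and P.~Winkler, \emph{Gibbs measures and dismantlable graphs}, J. Combin. Theory Ser. B 78 (2000), 141--166.

\bibitem{Ch} N.~Chandgotia, \emph{Generalisation of the Hammersley-Clifford theorem on bipartite graphs}, Trans. Amer. Math. Soc. 369 (2017), 7107--7137; arXiv:1406.1849.

\bibitem{CM} N.~Chandgotia and T.~Meyerovitch, \emph{Markov random fields, Markov cocycles and the 3-colored chessboard}, Israel J. Math. 215 (2016), 909--964; arXiv:1305.0808.

\bibitem{DN} S.~Dachian and B.~S. Nahapetian, \emph{On the relationship of energy and probability in models of classical statistical physics}, arXiv:1810.05388.

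\bibitem{GMS} D.~Geiger, C.~Meek and B.~Sturmfels, \emph{On the toric algebra of graphical models}, Ann. Statist. 34 (2006), 1463--1492.

\bibitem{Gri} G.~R. Grimmett, \emph{A theorem about random fields}, Bull. London Math. Soc. 5 (1973), 81--84.

\bibitem{HC} J.~M. Hammersley and P.~Clifford, \emph{Markov fields on finite graphs and lattices}, unpublished manuscript, 1971.

\bibitem{KS} T.~Kahle and S.~Sullivant, \emph{Lattice supported distributions and graphical models}, arXiv:2411.03139.

\bibitem{Mo} J.~Moussouris, \emph{Gibbs and Markov random systems with constraints}, J. Statist. Phys. 10 (1974), 11--33.

\bibitem{NW} R.~Nowakowski and P.~Winkler, \emph{Vertex-to-vertex pursuit in a graph}, Discrete Math. 43 (1983), 235--239.

\bibitem{PS} K.~Petersen and K.~Schmidt, \emph{Symmetric Gibbs measures}, Trans. Amer. Math. Soc. 349 (1997), 2775--2811.

\end{thebibliography}

\end{document}
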